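\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{fact}[defi]{Fact}
\newtheorem{rem}[defi]{Remark}
\newtheorem{prob}[defi]{Problem}

\newcommand{\G}{\mathbf{G}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\PDL}{\mathbf{PDL}}
\newcommand{\GM}{\mathsf{GM}}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dia}[1]{\langle #1 \rangle}
\newcommand{\val}[1]{\| #1 \|}
\newcommand{\Smor}{Smory\'{n}ski}

\title{Interpolation and definability properties for game logic\\ and fragments of the modal $\mu$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

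\begin{abstract}
Propositional dynamic logic and the modal $\mu$-calculus both have the Craig interpolation property. Parikh's game logic lies between them. In this paper, we settle the interpolation problem for game logic in the negative.
First, we construct Kripke models in which formulas with few fixed-point variables define only finite or co-finite sets.
Secondly, we deduce that game logic and all finite-variable fragments of the polymodal $\mu$-calculus with at least one variable lack the Craig interpolation property, and even the Beth definability property. This holds over neighbourhood models as well as over Kripke models.
We also prove that a fragment of the $\mu$-calculus which contains game logic and has interpolation is as expressive as the whole $\mu$-calculus.
Finally, we show that over Kripke models the Beth property fails at every level of the alternation hierarchy above the alternation-free one.
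\end{abstract}

\section{Introduction}

Game logic $\G$ was introduced by Parikh \cite{Par85}. It extends propositional dynamic logic $\PDL$ by an operator which exchanges the roles of two players, and it is a fragment of the modal $\mu$-calculus $\LL_\mu$. It is a large fragment: Berwanger \cite{Ber03} showed that it is contained in no level of the alternation hierarchy. It is also a proper fragment, since it needs only two fixed-point variables, and Berwanger, Gr\"adel and Lenzi \cite{BGL07} proved that the hierarchy of the $k$-variable fragments $\LL^k$ is strict.

The Craig interpolation property is known for the closest neighbours of $\G$. D'Agostino and Hollenberg \cite{DH00} proved it for $\LL_\mu$, and Marti and Venema \cite{MV21} for the alternation-free fragment. The long-standing problem for $\PDL$ was recently solved positively by Borzechowski et al.\ \cite{BGH26}. Negative results are known for weaker logics, such as temporal logics with the next operator \cite{Mak91}, the logic of common knowledge \cite{Stu09} and test-free $\PDL$ \cite{Gat26}. To our knowledge, it has remained open whether $\G$ has the Craig interpolation property, or at least the weaker Beth definability property.

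We answer both questions by a method from predicate provability logic. Iwata and Kurahashi \cite{IK19} refuted interpolation for the predicate modal logic $\mathbf{NQGL}$ as follows. Well-foundedness makes the solution of a fixed-point equation unique, so an interpolant would define the solution explicitly (an argument which goes back to \cite{Smo78}). But in a model due to \Smor\ \cite{Smo87}, every definable set of worlds is finite or co-finite, while the solution is the set of even numbers.

This example cannot be used as it stands, because $\PDL$ can already count modulo two, and because the formulas of $\G$ contain arbitrarily nested fixed-points of their own. Our main task is to find a model in which the finite and co-finite sets are closed under all of those fixed-points, and in which some other set is nevertheless implicitly definable.

Section 2 contains the definitions. In Section 3, we construct such models (Theorem \ref{FC}). In Section 4, we prove that $\G$ and all $\LL^k$ with $k \geq 1$ have neither the Craig nor the Beth property, both for Parikh's neighbourhood semantics and for Kripke semantics (Corollary \ref{Main}). These two sections are self-contained. In particular, they do not use the theorem of \cite{BGL07}.

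In Section 5, we show that every sentence of $\LL_\mu$ is the only interpolant of some implication of $\G$. Hence interpolation cannot be restored short of the whole $\mu$-calculus. The closest earlier result is due to D'Agostino and Lenzi \cite{DL06}, who showed that over Kripke models a fixed level of the alternation hierarchy generates $\LL_\mu$ under existential bisimulation quantifiers. In Section 6, we refute the Beth property for the fragments $\LL_d$ of alternation depth $d \geq 2$. Table 1 collects the results.

\begin{table}[ht]
\centering
\caption{The two properties over Kripke models}
\begin{tabular}{lccl}
\toprule
logic & Craig & Beth & \\ \midrule
$\PDL$ & Yes & Yes & \cite{BGH26} \\
$\G$ & No & No & Corollary \ref{Main} \\
$\LL^k$ $(k \geq 1)$ & No & No & Corollary \ref{Main} \\
$\LL_1$ & Yes & Yes & \cite{MV21} \\
$\LL_d$ $(d \geq 2)$ & No & No & Theorem \ref{Alt}; for Craig cf.\ \cite{DL06} \\
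$\LL_\mu$ & Yes & Yes & \cite{DH00} \\ \bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{The $\mu$-calculus and game logic}

We fix countably infinite sets of \textit{letters} $p, q, \ldots$, of \textit{variables} $x, y, \ldots$, and of \textit{atomic games} $a, b, \ldots$. \textit{Formulas} are given by
\[
A ::= \top \mid \bot \mid p \mid \neg p \mid x \mid A \land A \mid A \lor A \mid \dia{a} A \mid [a] A \mid \mu x. A \mid \nu x. A .
\]
The first four kinds are \textit{literals}, and $\dia{a}A$ and $[a]A$ are \textit{modal formulas}. A \textit{sentence} is a formula without free variables, and $\LL_\mu$ is the set of all sentences. The set $\LL^k$ consists of the sentences in which at most $k$ distinct variables occur; a variable may be bound many times.

\begin{defi}[Models]
A \textit{game model} $\M$ consists of a non-empty set $W$ of worlds, a monotone map $E_a : \mathcal{P}(W) \to \mathcal{P}(W)$ for each atomic game $a$, and a subset of $W$ for each letter. It is a \textit{Kripke model} if for each $a$ there is a relation $R_a$ with $E_a(X) = \{ w : w R_a v \text{ for some } v \in X \}$. We write $\GM$ and $\KM$ for these two classes of models.
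\end{defi}

Given an assignment $V$ of subsets of $W$ to variables, the value $\val{A}_V \subseteq W$ is defined as usual. Thus $\val{\dia{a}A}_V = E_a(\val{A}_V)$ and $\val{[a]A}_V = W \setminus E_a(W \setminus \val{A}_V)$, and $\mu$ and $\nu$ denote least and greatest fixed-points. The value is monotone in $V$.

The \textit{dual} of $A$ is obtained by exchanging $\top$ with $\bot$, $p$ with $\neg p$, $\land$ with $\lor$, $\dia{a}$ with $[a]$, and $\mu$ with $\nu$. Its value under the complemented assignment is $W \setminus \val{A}_V$. For a sentence $A$ we write $\neg A$ for its dual. This defines $\to$, $\leftrightarrow$, and the substitution of sentences for letters.

\begin{defi}[Width]
The \textit{width} of a formula is the largest number of variables which are free in one of its subformulas. Letters are not counted.
\end{defi}

Sentences of $\LL^k$ have width at most $k$. Renaming bound variables and taking duals do not change the width.

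\textit{Game formulas} and \textit{games} are given by
\begin{align*}
F &::= \bot \mid p \mid \neg F \mid F \lor F \mid \dia{\gamma} F, \\
\gamma &::= a \mid F? \mid \gamma \cup \gamma \mid \gamma ; \gamma \mid \gamma^\ast \mid \gamma^{\mathrm{d}}.
\end{align*}
Their standard semantics is given by the following translation, which assigns a sentence $F^\circ$ to $F$, and a formula $\gamma^\circ(x)$ with only $x$ free to $\gamma$. It commutes with the Boolean connectives, $(\gamma^{\mathrm{d}})^\circ$ is the dual of $\gamma^\circ$, and
\begin{gather*}
(\dia{\gamma}F)^\circ :\equiv \gamma^\circ(F^\circ), \quad a^\circ :\equiv \dia{a} x, \quad (F?)^\circ :\equiv F^\circ \land x, \\
(\gamma \cup \delta)^\circ :\equiv \gamma^\circ \lor \delta^\circ, \quad (\gamma ; \delta)^\circ :\equiv \gamma^\circ(\delta^\circ(x)), \quad (\gamma^\ast)^\circ :\equiv \mu y. (x \lor \gamma^\circ(y)).
\end{gather*}
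We identify $F$ with $F^\circ$ and write $\G$ for the set of game formulas. We write $E_\gamma$ for the monotone map defined by $\gamma^\circ$.

\begin{lem}\leavevmode\label{Games}
\begin{enumerate}
\item Every game formula has width at most $2$.
\item Suppose that $B(x)$ contains no fixed-point operators and no variables except $x$. Then $B(x)$ is equivalent to $\beta^\circ(x)$ for some game $\beta$. Moreover, $\mu x. B$ and $\nu x. B$ are equivalent to game formulas with the same letters.
\end{enumerate}
\end{lem}

\begin{proof}
1. Induction on the translation. Replacing $x$ by a formula with at most one free variable does not increase the number of free variables of any subformula in which $x$ occurred.

2. Take $\top?$ for $x$, and $\ell? ; (\bot?)^{\mathrm{d}}$ for a literal $\ell$. For $\lor$, $\land$, $\dia{a}$ and $[a]$, use $\beta \cup \beta'$, $(\beta^{\mathrm{d}} \cup \beta'^{\mathrm{d}})^{\mathrm{d}}$, $a ; \beta$ and $a^{\mathrm{d}} ; \beta$ respectively. The two fixed-points are $\dia{\beta^\ast}\bot$ and $\neg \dia{(\beta^{\mathrm{d}})^\ast}\bot$.
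\end{proof}

\subsection{Interpolation and definability properties}

A \textit{fragment} is a set of sentences which contains the letters and is closed under $\neg$, $\land$ and substitution of its members for letters. Both $\G$ and $\LL^k$ are fragments. From now on, $\mathsf{C}$ stands for either $\GM$ or $\KM$.

\begin{defi}
Let $\LL$ be a fragment.
\begin{enumerate}
\item $\LL$ has the \textit{Craig interpolation property} over $\mathsf{C}$ if, whenever $A, B \in \LL$ and $A \to B$ is valid in $\mathsf{C}$, there is $I \in \LL$ such that $A \to I$ and $I \to B$ are valid in $\mathsf{C}$, and every letter of $I$ occurs in both $A$ and $B$.
\item A sentence $A(q)$ \textit{implicitly defines} the letter $q$ over $\mathsf{C}$ if $A(q) \land A(r) \to (q \leftrightarrow r)$ is valid in $\mathsf{C}$ for a new letter $r$.
\item $\LL$ has the \textit{Beth property} over $\mathsf{C}$ if for each $A(q) \in \LL$ which implicitly defines $q$ over $\mathsf{C}$, there is $D \in \LL$ such that:
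\begin{enumerate}
\item $D$ contains only letters of $A$ other than $q$;
\item if $A(q)$ is true at all worlds of a model in $\mathsf{C}$, then so is $q \leftrightarrow D$.
\end{enumerate}
\end{enumerate}
\end{defi}

Since our results are negative, we have chosen weak forms of both properties. We put no restriction on the atomic games in $I$ and $D$. Also, our Beth property has a local premise and a global conclusion, so it follows from the usual local version and from the usual global version. It also follows from the Craig interpolation property: take for $D$ an interpolant of $A(q) \land q \to (A(r) \to r)$.

\subsection{The path lemma}

We regard a formula $A$ as a tree of occurrences of subformulas, with the root at the top. We assume that its bound variables are distinct from each other and from its free variables. The \textit{binder} of a bound variable $y$ is the occurrence of the form $\mu y. B$ or $\nu y. B$.

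An assignment $V$ gives a value $B^V$ to each occurrence $B$ in $A$. These values are defined from the root downwards: $B^V$ is the value of $B$ when the free variables of $A$ are interpreted by $V$, and each variable bound above $B$ is interpreted by the value of its binder. Each $B^V$ is monotone in $V$.

The next lemma follows a difference between two worlds down the tree, in the manner of the game of Karchmer and Wigderson \cite{KW90} for monotone formulas.

\begin{lem}[Path lemma]\label{Path}
Suppose that $v \in \val{A}_V$ and $w \notin \val{A}_{V'}$. Then there is a downward path from the root of $A$ such that:
\begin{enumerate}
\item $v \in B^V$ and $w \notin B^{V'}$ for every $B$ on the path;
\item the path ends at a modal formula, a literal, or a free variable of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Induction on $A$, for all $V$ and $V'$.
\begin{itemize}
\item If $A$ is a modal formula, a literal or a variable, take the root alone.
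\item If $A$ is a disjunction, continue with a disjunct which is true at $v$ under $V$. If $A$ is a conjunction, continue with a conjunct which is false at $w$ under $V'$.
\item Let $A \equiv \mu y. C$, $Z = \val{A}_V$ and $Z' = \val{A}_{V'}$. Put $V_0 = V[y := Z \setminus \{v\}]$. By monotonicity $\val{C}_{V_0} \subseteq Z$, and by the minimality of $Z$ we have $\val{C}_{V_0} \not\subseteq Z \setminus \{v\}$. So $v \in \val{C}_{V_0}$. Apply the induction hypothesis to $C$, $V_0$ and $V'[y := Z']$. The resulting path does not end at $y$, because $v \notin V_0(y)$. By monotonicity, clause 1 remains true when $V_0$ is replaced by $V[y := Z]$. Prefix the root to this path.
\item The case of $\nu y. C$ is dual, using $V[y := Z]$ and $V'[y := Z' \cup \{w\}]$. \qedhere
\end{itemize}
\end{proof}

\section{Models in which formulas of small width define only finite or co-finite sets}\label{SecFC}

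Fix $n \geq 3$. The indices $i, j, l$ range over $\{0, \ldots, n-1\}$, and a double subscript always consists of two distinct indices. Take distinct atomic games $a_{ij}$. Let $K$ be a set of distinct objects $\cc_i$ and $\dd_{ij}$, which we call \textit{columns}, and put
\[
T_{ij} := \{ \cc_i \} \cup \{ \dd_{i'j'} : (i', j') \neq (i, j) \}.
\]

\begin{defi}
The Kripke frame $\mathcal{F}_n$ has the set of worlds $W := K \times \N$. We call $m$ the \textit{level} of the world $(\kappa, m)$. The $a_{ij}$-successors of $(\kappa, m)$ are:
\begin{itemize}
\item all $(\dd_{jl}, m')$ with $l \neq j$ and $m' < m$;
\item $(\cc_j, 2m)$, provided that $\kappa \in T_{ij}$.
\end{itemize}
All other atomic games are interpreted by the empty relation.
\end{defi}

As in \Smor's model, a world sees all lower levels. The new feature is the second kind of edge. Columns differ only in these edges, and these edges double the level.

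Let $\mathcal{A}$ be the family of all finite or co-finite subsets of $W$, and put $D_j := \{ \dd_{jl} : l \neq j \} \times \N$.

\begin{thm}\label{FC}
Let $A$ be a formula of width at most $n-2$. If its letters and free variables are interpreted in $\mathcal{F}_n$ by members of $\mathcal{A}$, then its value belongs to $\mathcal{A}$.
\end{thm}

The proof, which occupies the rest of this section, is by induction on the length of $A$. The family $\mathcal{A}$ is a Boolean algebra. The set $E_{a_{ij}}(X)$ is co-finite if $X$ meets $D_j$. If $X \in \mathcal{A}$ does not meet $D_j$, then $X$ is finite, and so is $E_{a_{ij}}(X)$. Hence $\mathcal{A}$ is closed under the modal operators. By duality, it remains to treat $A \equiv \mu x. A'$.

Let $U$ be the value of $A$, and suppose, towards a contradiction, that $U$ is infinite and co-infinite. For $X \subseteq W$ and an occurrence $B$ in $A'$, let $B[X]$ be the value of this occurrence when $x$ is interpreted by $X$. For the root, put $A[X] := X$. Then $B[X]$ is monotone in $X$, and each occurrence of a bound variable has the same value as its binder. If $X \in \mathcal{A}$, then all $B[X]$ belong to $\mathcal{A}$, by applying the induction hypothesis from the top of $A'$ downwards.

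Put $X_0 := \emptyset$ and $X_{r+1} := A'[X_r]$. These sets belong to $\mathcal{A}$ and are contained in $U$, so they are finite. They increase strictly, because $U$ is infinite.

Call an occurrence $B$ in $A$ \textit{small} if $B[U]$ is co-infinite. In that case, every $B[X_r]$ is finite. Let $h_r$ be the largest level of a world in
\[
\bigcup \{ B[X_r] : B \text{ is small} \},
\]
or $0$ if this set is empty. The sequence $(h_r)$ is non-decreasing. It tends to infinity, since the root is small.

\begin{defi}
Let $B$ be an occurrence in $A$, and let $\kappa, \lambda \in K$.
\begin{enumerate}
\item $\kappa$ is \textit{present} in $B$ if there is $e \in \N$ such that, for infinitely many $r$, the set $B[X_r]$ contains a world $(\kappa, m)$ with $m \geq h_r - e$.
\item $\lambda$ is \textit{absent} from $B$ if $(\lambda, m) \notin B[U]$ for infinitely many $m$.
\item $B$ \textit{separates} the pair $(\kappa, \lambda)$ if $\kappa$ is present in $B$ and $\lambda$ is absent from $B$.
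\end{enumerate}
\end{defi}

\begin{lem}\label{Trace}
Suppose that $B$ separates $(\kappa, \lambda)$.
\begin{enumerate}
\item There is a downward path from $B$, all of whose members separate $(\kappa, \lambda)$, which ends at a modal formula or at a variable whose binder is strictly above $B$.
\item Some modal formula in $A$ separates $(\kappa, \lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Choose $e$, numbers $r_s \to \infty$, and worlds $v_s = (\kappa, m_s) \in B[X_{r_s}]$ with $m_s \geq h_{r_s} - e$. Note that $m_s \to \infty$. Choose also distinct worlds $w_s \notin B[U]$ in the column $\lambda$.

Assume first that $B$ is not the root. For each $s$, Lemma \ref{Path} applied to the formula $B$ gives a path from $B$ whose members $C$ satisfy $v_s \in C[X_{r_s}]$ and $w_s \notin C[U]$. One path is obtained for infinitely many $s$, and its members separate $(\kappa, \lambda)$. A literal or a free variable of $A$ has a fixed value in $\mathcal{A}$, so it separates no pair. Hence the path ends as required.

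Assume now that $B$ is the root. Decrease each $r_s$ so that $v_s \in X_{r_s+1} \setminus X_{r_s}$. The inequality $m_s \geq h_{r_s} - e$ is preserved. We still have $r_s \to \infty$, because each $X_r$ is finite. Now $v_s \in A'[X_{r_s}]$ and $w_s \notin U = A'[U]$, so we can argue as above with $A'$. The paths do not end at $x$, since $v_s \notin X_{r_s}$.

2. Apply clause 1 to an occurrence which separates $(\kappa, \lambda)$ and is as close to the root as possible. The path cannot end at a variable, since its binder would separate the same pair.
\end{proof}

The doubling of levels is used in the next lemma.

\begin{lem}\label{Modal}
If a modal formula $B$ in $A$ separates $(\kappa, \lambda)$, then $B \equiv [a_{ij}] C$ for some $i$, $j$ and $C$ such that:
\begin{enumerate}
\item $\kappa \notin T_{ij}$ and $\lambda \in T_{ij}$;
\item $C$ separates $(\dd_{jl}, \cc_j)$ for every $l \neq j$.
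\end{enumerate}
\end{lem}

\begin{proof}
A modal formula whose relation is empty has the constant value $\emptyset$ or $W$, and separates no pair. Two cases remain.
\begin{itemize}
\item Assume $B \equiv \dia{a_{ij}} C$. Worlds of arbitrarily high level lie outside $B[U]$, so $C[U] \cap D_j = \emptyset$. In particular, $C$ is small. If $(\kappa, m) \in B[X_r]$, then the successor of $(\kappa, m)$ which lies in $C[X_r] \subseteq C[U]$ must be $(\cc_j, 2m)$. Therefore $2m \leq h_r$. Since $h_r \to \infty$, the column $\kappa$ is not present in $B$. So this case is impossible.

\item Assume $B \equiv [a_{ij}] C$. For infinitely many $r$, there is $(\kappa, m) \in B[X_r]$ with $m \geq h_r - e$. For these $r$ and $m$, the set $C[X_r]$ contains all $(\dd_{jl}, m')$ with $m' < m$. Hence every $\dd_{jl}$ is present in $C$, with the constant $e+1$, and $D_j \subseteq C[U]$.

It follows that $(\lambda, m') \notin B[U]$ is possible only if $\lambda \in T_{ij}$ and $(\cc_j, 2m') \notin C[U]$. So $\lambda \in T_{ij}$, the column $\cc_j$ is absent from $C$, and $C$ is small.

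Finally, suppose $\kappa \in T_{ij}$. For $r$ and $m$ as above, we get $(\cc_j, 2m) \in C[X_r]$, and so $2(h_r - e) \leq h_r$. This is false for large $r$. \qedhere
\end{itemize}
\end{proof}

Note that $\dd_{ij} \notin T_{i'j'}$ only if $(i', j') = (i, j)$. Thus Lemma \ref{Modal} gives:
\begin{equation}
\text{a modal formula which separates } (\dd_{ij}, \lambda) \text{ begins with } [a_{ij}], \text{ and } \lambda \in T_{ij}. \label{Eq1}
\end{equation}
We say that an occurrence \textit{has colour} $i$ if it separates $(\dd_{ij}, \cc_i)$ for some $j$. A variable bound in $A$ has the colours of its binder. The free variables of $A$ have no colour.

\begin{lem}\label{Colour}
Some occurrence has a colour, and no occurrence has two colours.
\end{lem}

\begin{proof}
For each $r \geq 1$, there are a small $B$ and a column $\kappa$ with $(\kappa, h_r) \in B[X_r]$. The same $B$ and $\kappa$ serve for infinitely many $r$, and some column is absent from $B$. So $B$ separates a pair. By Lemmas \ref{Trace}.2 and \ref{Modal}.2, some occurrence has a colour.

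Suppose that an occurrence separates both $(\dd_{ij}, \cc_i)$ and $(\dd_{i'j'}, \cc_{i'})$. By the definition of separation, it also separates $(\dd_{ij}, \cc_{i'})$. By Lemma \ref{Trace}.2 and (\ref{Eq1}), we have $\cc_{i'} \in T_{ij}$, that is, $i' = i$.
\end{proof}

The last step is a pursuit argument on the complete directed graph, similar to the entanglement game used in \cite{BGL07}.

\begin{proof}[Proof of Theorem \ref{FC}]
Call an occurrence $B$ \textit{good} if, for some $i \neq j$, it separates $(\dd_{ij}, \cc_i)$ and no variable free in $B$ has colour $i$ or $j$. By Lemma \ref{Colour}, there is a coloured occurrence. One which is as close to the root as possible is good, since none of its free variables has a colour.

Let $B$ be good, with indices $i$ and $j$. Consider the path given by Lemma \ref{Trace}.1. All of its members have colour $i$, so it does not end at a variable free in $B$. By (\ref{Eq1}), it ends at some $[a_{ij}] C$. By Lemma \ref{Modal}, $C$ separates $(\dd_{jl}, \cc_j)$ for all $l \neq j$.

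A variable free in $C$ is either free in $B$, or has its binder on the path and hence has colour $i$. In neither case does it have colour $j$. At most $n-2$ variables are free in $C$, and each has at most one colour. So some $l \neq j$ is the colour of none of them. Then $C$ is good, with indices $j$ and $l$.

Thus there is a good occurrence strictly below every good occurrence. This is impossible in a finite formula, and we conclude $U \in \mathcal{A}$.
\end{proof}

\section{Failure of the Craig and Beth properties for $\G$ and $\LL^k$}

In this section, we consider the system of fixed-point equations
\begin{equation}
q_i \leftrightarrow \bigwedge_{j \neq i} \dia{a_{ij}} q_j \qquad (i < n). \label{Sys}
\end{equation}
Systems of this kind describe simulations of a finite graph, and they provide the separating formulas of \cite{BGL07}. The system can have many solutions. We obtain uniqueness by requiring that the falsity of each $q_i$ has a well-founded explanation, and one variable suffices to say this. For $\vec{q} = q_0, \ldots, q_{n-1}$, put
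\begin{align*}
S_n(\vec{q}\,) &:\equiv \nu x. \bigwedge_{i} \Bigl( \neg q_i \lor \bigwedge_{j \neq i} \dia{a_{ij}} (q_j \land x) \Bigr), \\
N_n(\vec{q}\,) &:\equiv \mu x. \bigwedge_{i} \Bigl( q_i \lor \bigvee_{j \neq i} [a_{ij}] (\neg q_j \land x) \Bigr).
\end{align*}

\begin{thm}\label{NoBeth}
Let $n \geq 3$.
\begin{enumerate}
\item The implication $S_n(\vec{q}\,) \land q_0 \to (N_n(\vec{r}\,) \to r_0)$ is valid in $\GM$, and it has no interpolant of width at most $n-2$ even over $\KM$.
\item Let $\LL$ be a fragment whose members have width at most $n-2$, and which contains sentences equivalent to $S_n$ and $N_n$ with the same letters. Then $\LL$ has the Beth property neither over $\GM$ nor over $\KM$.
\end{enumerate}
\end{thm}

We need two lemmas. The first plays the role of the uniqueness lemma in \cite[Section 5]{IK19}.

\begin{lem}[Uniqueness of fixed-points]\label{Uniq}
For each $i$, the sentence $S_n(\vec{q}\,) \land N_n(\vec{r}\,) \to (q_i \to r_i)$ is valid in $\GM$.
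\end{lem}

\begin{proof}
Fix a game model. Put $Y := \val{S_n(\vec{q}\,)}$ and $Z := \val{S_n(\vec{q}\,) \to \bigwedge_i (q_i \to r_i)}$. It suffices to show that $Z$ is a pre-fixed point of the body of $N_n(\vec{r}\,)$.

Suppose that $w$ satisfies this body under $x := Z$, and that $w \notin Z$. Then $w \in Y$, and $q_i \land \neg r_i$ is true at $w$ for some $i$. As $r_i$ is false at $w$, there is $j$ with $w \notin E_{a_{ij}}(W \setminus (\val{\neg r_j} \cap Z))$. As $w \in Y$ and $q_i$ is true at $w$, we have $w \in E_{a_{ij}}(\val{q_j} \cap Y)$. But $\val{q_j} \cap Y$ and $\val{\neg r_j} \cap Z$ are disjoint by the definition of $Z$. This contradicts the monotonicity of $E_{a_{ij}}$.
\end{proof}

Let $\M_n$ be the model on $\mathcal{F}_n$ in which both $q_i$ and $r_i$ are interpreted by
\[
Q_i := \Bigl( \bigcap_{j \neq i} T_{ij} \Bigr) \times \N,
\]
and all other letters by $\emptyset$. The set $Q_i$ contains $\{\cc_i\} \times \N$ and is disjoint from $D_i$. Hence $Q_i \notin \mathcal{A}$.

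\begin{lem}\label{Exist}
The sentences $S_n(\vec{q}\,)$ and $N_n(\vec{q}\,)$ are true at all worlds of $\M_n$.
\end{lem}

\begin{proof}
If $(\kappa, m) \in Q_i$ and $j \neq i$, then $(\cc_j, 2m)$ is an $a_{ij}$-successor of $(\kappa, m)$ which lies in $Q_j$. Hence $W$ is a fixed-point of the body of $S_n$.

For $N_n$, we use induction on the level. If $(\kappa, m) \notin Q_i$, choose $j$ with $\kappa \notin T_{ij}$. All $a_{ij}$-successors of $(\kappa, m)$ lie in $D_j$ and have level less than $m$. So they satisfy $\neg q_j \land N_n(\vec{q}\,)$. It follows that $(\kappa, m)$ satisfies $N_n(\vec{q}\,)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NoBeth}]
1. The implication is valid by Lemma \ref{Uniq}. By Lemma \ref{Exist}, both of its sides have the value $Q_0$ in $\M_n$. An interpolant would contain no letters and would have the same value. By Theorem \ref{FC}, its width exceeds $n-2$.

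2. Suppose that $\LL$ has the Beth property over $\mathsf{C}$. For $m = n, n-1, \ldots, 1$, we find $A_m(q_0, \ldots, q_{m-1}) \in \LL$, containing no other letters, such that:
\begin{enumerate}
\item[(a)] $A_m$ is true at all worlds of $\M_n$;
\item[(b)] $A_m(\vec{q}\,) \land A_m(\vec{r}\,) \to \bigwedge_{i < m} (q_i \leftrightarrow r_i)$ is valid in $\GM$.
\end{enumerate}
By Lemmas \ref{Uniq} and \ref{Exist}, we can take $A_n$ equivalent to $S_n \land N_n$.

Let $A_m$ be given. Substituting $q_i$ for $r_i$ in (b) for all $i < m-1$, we see that $A_m$ implicitly defines $q_{m-1}$. By the Beth property and (a), there is $B_m(q_0, \ldots, q_{m-2}) \in \LL$ whose value in $\M_n$ is $Q_{m-1}$. If $m > 1$, put $A_{m-1} :\equiv A_m(q_0, \ldots, q_{m-2}, B_m)$. Then (a) holds for $A_{m-1}$. We obtain (b) by substituting $B_m(\vec{q}\,)$ for $q_{m-1}$ and $B_m(\vec{r}\,)$ for $r_{m-1}$.

In the end, $B_1$ contains no letters, has width at most $n-2$, and has the value $Q_0$ in $\M_n$. This contradicts Theorem \ref{FC}.
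\end{proof}

\begin{cor}\label{Main}
Over $\GM$ as well as over $\KM$, game logic $\G$ and the fragments $\LL^k$ for $k \geq 1$ have neither the Craig interpolation property nor the Beth property.
\end{cor}

\begin{proof}
For $\G$, apply Theorem \ref{NoBeth} with $n = 4$, using Lemma \ref{Games}. For $\LL^k$, take $n = k+2$.
\end{proof}

\begin{rem}
Any solution of (\ref{Sys}) makes $S_n$ true everywhere. By Lemmas \ref{Uniq} and \ref{Exist}, $(Q_i)_{i<n}$ is therefore the greatest solution in $\mathcal{F}_n$, and so $Q_0$ is definable by a sentence without letters. Thus Theorem \ref{FC} also reproves the result of \cite{BGL07} that no $\LL^k$ exhausts $\LL_\mu$. For the Beth property we needed more than that result, namely undefinability in a model where the implicit definition is satisfied.
\end{rem}

\section{Extensions of $\G$ having the Craig interpolation property}

In this section, we determine how far $\G$ must be extended in order to obtain interpolants.

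\begin{thm}\label{Least}
For each sentence $A$, there is an implication between game formulas which is valid in $\GM$, and all of whose interpolants in $\LL_\mu$ over $\mathsf{C}$ are equivalent to $A$ over $\mathsf{C}$. Consequently, if a fragment contains $\G$ and has the Craig interpolation property over $\mathsf{C}$, then every sentence is equivalent over $\mathsf{C}$ to one of its members.
\end{thm}

We use standard facts about parity games between two players, Eloise and Abelard. A player who cannot move loses. Eloise wins an infinite play if the largest priority seen infinitely often is even; this is the \textit{parity condition}. Parity games are positionally determined, and their winning regions are given by nested fixed-points \cite{EJ91}.

\begin{fact}[see \cite{FLV10}]\label{Aut}
For each sentence $A$, there are a finite set $S$ of states with priorities, a state $s_0 \in S$, and for each $s \in S$ a positive Boolean combination $\Delta_s$ of literals over the letters of $A$ and of expressions $\dia{a}t$, $[a]t$ with $t \in S$, such that the following holds. In any game model, $A$ is true at $w_0$ if and only if Eloise wins the following \textit{acceptance game} from $(s_0, w_0)$. At $(s, w)$, she chooses sets $(U_t)_{t \in S}$ such that $\Delta_s$ is true at $w$ when each $t$ is read as $U_t$. Then Abelard chooses a position $(t, v)$ with $v \in U_t$.
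\end{fact}

The next lemma is essentially Berwanger's construction \cite{Ber03}. We include it because we need it for an arbitrary game $\beta$.

\begin{lem}\label{Parity}
Let $\beta$ be a game, and let $P_0, \ldots, P_e$ be game formulas whose values partition every model. Give the priority $i$ to the worlds satisfying $P_i$. In the \textit{$\beta$-game}, at a world $w$ Eloise chooses $X$ with $w \in E_\beta(X)$, and Abelard chooses the next world in $X$. Then her winning region is defined in all game models by one game formula, whose letters occur in $\beta, P_0, \ldots, P_e$.
\end{lem}

\begin{proof}
We write $P_{>i}$ and $P_{\leq i}$ for the evident disjunctions, and identify these formulas with their values. For $-1 \leq i \leq e$, stop the play at the first world of priority greater than $i$, and let Eloise win there if this world is in $Y$. Let $H_i(Y)$ be her winning region. We find games $\gamma_i$ with $E_{\gamma_i} = H_i$, starting from $\gamma_{-1} := \top?$.

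By the fixed-point description of winning regions, $H_i(Y)$ is the least (for odd $i$) or greatest (for even $i$) fixed-point of
\[
Z \mapsto H_{i-1}\bigl( (P_{>i} \cap Y) \cup (P_i \cap E_\beta(Z)) \bigr).
\]
Put $\eta := \gamma_{i-1} ; (P_{>i}? \cup (P_i? ; \beta))$, and consider also the map
\[
Z \mapsto (P_{>i} \cap Y) \cup (P_{\leq i} \cap E_\eta(Z)).
\]
All values of both maps agree with $Y$ on $P_{>i}$, and the maps coincide at every $Z$ which agrees with $Y$ on $P_{>i}$. So they have the same fixed-points. Writing $\mathrm{loop}(\eta)$ for $(P_{\leq i}? ; \eta)^\ast ; P_{>i}?$, we can take $\gamma_i := \mathrm{loop}(\eta)$ for odd $i$, and $\gamma_i := \mathrm{loop}(\eta^{\mathrm{d}})^{\mathrm{d}}$ for even $i$. The required formula is $\dia{\gamma_e}\bot$.
\end{proof}

\begin{lem}\label{Sharp}
For each sentence $A$, there is a game formula $A^\sharp$, in the letters of $A$ and some new letters, such that:
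\begin{enumerate}
\item $A^\sharp \to A$ is valid in $\GM$;
\item if $A$ is true at a world $w_0$ of $\M \in \mathsf{C}$, then $A^\sharp$ is true at a world $w_0'$ of some $\M' \in \mathsf{C}$, where $w_0$ and $w_0'$ satisfy the same sentences without the new letters.
\end{enumerate}
\end{lem}

\begin{proof}
Take $S$, $s_0$ and $\Delta_s$ from Fact \ref{Aut}. A \textit{trace} of a sequence $\rho_0 \rho_1 \cdots$ of binary relations on $S$ is an infinite sequence $s_0 s_1 \cdots$ with $(s_m, s_{m+1}) \in \rho_m$ for all $m$. By the determinization theorem for $\omega$-automata (see \cite{Tho97}), a deterministic parity automaton accepts exactly those sequences all of whose traces satisfy the parity condition. Let $T$ be its set of states, $\tau_0$ its initial state, and $\tau\rho$ the state reached from $\tau$ by reading $\rho$. Taking a product with the subset automaton, we may assume that each $\tau$ determines a set $S_\tau \subseteq S$, where $S_{\tau_0} = \{s_0\}$ and $S_{\tau\rho}$ is the image of $S_\tau$ under $\rho$.

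Choose Boolean combinations $p_\tau$ $(\tau \in T)$ of new letters which are satisfiable, pairwise incompatible and jointly exhaustive. Give a world satisfying $p_\tau$ the priority of $\tau$. Let $\Delta_{s,\tau}(x)$ be the result of replacing each $t \in S$ in $\Delta_s$ by
\[
x \land \bigvee \{ p_{\tau\rho} : (s, t) \in \rho \subseteq S \times S \}.
\]
By Lemma \ref{Games}.2, the formula $\bigvee_\tau \bigl( p_\tau \land \bigwedge_{s \in S_\tau} \Delta_{s,\tau}(x) \bigr)$ is expressed by a game $\beta$. Let $A^\sharp$ be the conjunction of $p_{\tau_0}$ and the formula given by Lemma \ref{Parity}.

1. Suppose that $A^\sharp$ is true at $w_0$. Eloise plays the acceptance game while following a winning strategy in the $\beta$-game. She maintains that at each position $(s, w)$, the state $\tau$ with $p_\tau$ true at $w$ satisfies $s \in S_\tau$. If her strategy prescribes $X$, she chooses $U_t := X \cap \bigcup_{\rho \ni (s,t)} \val{p_{\tau\rho}}$. This move is legal by the definition of $\beta$. If Abelard chooses $(t, v)$, then $v \in X$, and $v$ satisfies $p_{\tau\rho}$ for some $\rho \ni (s, t)$. In particular, $t \in S_{\tau\rho}$.

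In an infinite play, the sequence of these relations $\rho$ is accepted, since she wins the $\beta$-game. The sequence of states $s$ is one of its traces. So she wins the acceptance game.

2. Fix a positional strategy $(U^{s,w}_t)_{t \in S}$ which wins the acceptance game in $\M$ from all of Eloise's winning positions $(s, w)$. Put
\[
\rho(w, v) := \{ (s, t) : (s, w) \text{ is winning and } v \in U^{s,w}_t \}.
\]
The worlds of $\M'$ are the pairs $(w, \tau) \in W \times T$. Such a world satisfies $p_\tau$ and the same old letters as $w$. Let
\[
(w, \tau) \in E'_a(Z) :\iff w \in E_a\bigl( \{ v : (v, \tau\rho(w, v)) \in Z \} \bigr).
\]
If $\M$ is a Kripke model, then so is $\M'$. The map $Y \mapsto Y \times T$ commutes with complements, arbitrary unions and the modal operators. By induction on approximants, it commutes with fixed-points. So $w_0$ and $w_0' := (w_0, \tau_0)$ satisfy the same sentences without the new letters.

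In the $\beta$-game from $w_0'$, let Eloise choose $X := \{ (v, \tau\rho(w, v)) : v \in W \}$ at $(w, \tau)$. This preserves the property that $(s, w)$ is winning for all $s \in S_\tau$. The move is legal: if $s \in S_\tau$ and $v \in U^{s,w}_t$, then $(v, \tau\rho(w, v))$ satisfies the formula which replaces $t$ in $\Delta_{s,\tau}$, under $x := X$. Consider an infinite play with first coordinates $w_0 w_1 \cdots$. Each trace of $\rho(w_0, w_1) \rho(w_1, w_2) \cdots$ gives a play which follows the positional strategy, so it satisfies the parity condition. Hence this sequence is accepted, and Eloise wins. Thus $A^\sharp$ is true at $w_0'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Least}]
Construct $A^\sharp$ and $(\neg A)^\sharp$ with disjoint sets of new letters. By Lemma \ref{Sharp}.1, $A^\sharp \to \neg (\neg A)^\sharp$ is valid. Let $I$ be an interpolant over $\mathsf{C}$. It contains no new letters. Since $A^\sharp \to I$ is valid in $\mathsf{C}$, so is $A \to I$ by Lemma \ref{Sharp}.2. In the same way, $(\neg A)^\sharp \to \neg I$ yields $\neg A \to \neg I$.
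\end{proof}

\section{Failure of the Beth property for fragments of bounded alternation depth}

In this section, we work over Kripke models, and we bound the alternation of fixed-points instead of the number of variables.

Let $\Sigma_0 = \Pi_0$ be the set of formulas without fixed-point operators. Let $\Sigma_{d+1}$ (resp.\ $\Pi_{d+1}$) be the closure of $\Sigma_d \cup \Pi_d$ under $\mu$ (resp.\ $\nu$) and capture-free substitution for variables. Let $\LL_d$ be the least fragment containing all $\Sigma_d$-sentences. Thus $\LL_1$ is the alternation-free fragment.

\begin{thm}\label{Alt}
For $d \geq 2$, the fragment $\LL_d$ does not have the Beth property over $\KM$.
\end{thm}

Again we use an equation whose solution is unique by well-foundedness. This time the solution is a truth predicate for $\LL_d$, and we prove its undefinability by Arnold's diagonal argument \cite{Arn99}. A related result of Santocanale and Arnold \cite{SA05} is that, for $d \geq 2$, a tree language definable in both $\Sigma_{d+1}$ and $\Pi_{d+1}$ need not be obtainable by composition from $\Sigma_d$ and $\Pi_d$.

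\begin{fact}[see \cite{Arn99, BW18}]\label{Eval}
For each $d \geq 1$, there is a finite set $J$ of priorities with the following properties.
\begin{enumerate}
\item The evaluation game of a $\Sigma_d$-sentence in a Kripke model is a parity game with priorities in $J$. Its positions are pairs $(B, w)$ of an occurrence and a world, and the owner and the priority of a position depend only on $B$.
\item Represent a parity game with priorities in $J$ as a Kripke model, using $a$ for the moves, a letter $e$ for the positions of Eloise, and letters $p_i$ $(i \in J)$ for the priorities. Let the play stop at positions satisfying a letter $f$, and let Eloise win there if and only if a letter $t$ is true. Then her winning region is defined by a fixed $\Sigma_d$-sentence $\mathrm{Win}(t)$ in these symbols.
\end{enumerate}
\end{fact}

Define \textit{layered sentences} inductively as follows. Suppose that $B_1, \ldots, B_m$ are layered, where $m \geq 0$, and that $C$ is a $\Sigma_d$-sentence in which the letters $u_1, \ldots, u_m$ are not negated. Then $C(\neg B_1, \ldots, \neg B_m)$ is layered. We call $C$, together with the layers of the $B_i$, its \textit{layers}.

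Layered sentences are closed under negation (take $C \equiv u_1$) and conjunction (take $C \equiv u_1 \land u_2$). They are also closed under substitution, since occurrences of $p$ and of $\neg p$ in a layer can be replaced by two new letters $u_i$. So every sentence of $\LL_d$ is layered.

\begin{proof}[Proof of Theorem \ref{Alt}]
Put
\[
A(q) :\equiv \nu x. \bigl( (q \leftrightarrow \mathrm{Win}(\neg \dia{b} q)) \land [a]x \land [b]x \bigr) \land \mu x. \nu y. ([a] y \land [b] x).
\]
This sentence belongs to $\LL_d$, because $d \geq 2$. Let $R$ be the relation given by finitely many $a$-steps followed by one $b$-step. At a world $w$, the second conjunct says that $R$ is conversely well-founded on the worlds reachable from $w$ by $a$ and $b$. The truth of $\mathrm{Win}(\neg \dia{b} q)$ at a world depends on $q$ only at its $R$-successors. By induction along $R$, the sentence $A(q)$ implicitly defines $q$.

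Suppose that $D \in \LL_d$ is an explicit definition as in the Beth property. Fix a layered sentence $B$ equivalent to $\neg D$. We may assume that its outermost layer is a disjunction.

By a \textit{tree} we mean a non-empty prefix-closed subset of $\{0,1\}^\ast$ whose nodes are labelled by subsets of $\{e, f\} \cup \{ p_i : i \in J \}$, and whose edges are labelled by $a$ or $b$. We regard it as a Kripke model in which all other symbols are interpreted by $\emptyset$. Let the distance of two distinct trees be $2^{-m}$, where $m$ is the least depth of a node at which they differ; the label of an edge is attributed to its lower end. This makes the set of trees a complete metric space.

For a tree $\mathcal{T}$, form the disjoint union of the evaluation games in $\mathcal{T}$ of all layers of $B$, represented as in Fact \ref{Eval}.2. Modify it in two ways.
\begin{itemize}
\item If the letter $u_i$ stands for $\neg B_i$, then a position $(u_i, w)$ is labelled by $f$. Its only edge is a $b$-edge to $(C_i, w)$, where $C_i$ is the outermost layer of $B_i$.
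\item For any other literal $\ell$, a position $(\ell, w)$ has a single $a$-edge. It leads to a dead end of Abelard if $\ell$ is true at $w$, and to a dead end of Eloise otherwise.
\end{itemize}
Each position has at most two successors. We number them by $0$ and $1$ according to their directions in the formula or in $\mathcal{T}$, using $0$ for a forced move. Let $\Phi(\mathcal{T})$ be the unravelling from the pair consisting of the outermost layer of $B$ and the root of $\mathcal{T}$. This is again a tree.

The number of $b$-edges on a path of $\Phi(\mathcal{T})$ is bounded by the number of layers. By recursion along $R$, we can therefore interpret $q$ so that $A(q)$ is true at all nodes. By induction on layers and Fact \ref{Eval}, $q$ is then true at a copy of $(C_i, w)$ if and only if $B_i$ is true at $w$, and likewise for $B$. Since $q \leftrightarrow D$ is true at all nodes, we obtain at the roots
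\begin{equation}
\Phi(\mathcal{T}) \models D \iff \mathcal{T} \models B \iff \mathcal{T} \not\models D. \label{Liar}
\end{equation}

The first move in $\Phi(\mathcal{T})$ does not advance in $\mathcal{T}$, and each later move advances by at most one step. Also, the label of a position $(C, w)$ depends only on $C$. Hence $\Phi(\mathcal{T})$ up to depth $m$ is determined by $\mathcal{T}$ up to depth $m-1$. So $\Phi$ is a contraction, and by Banach's theorem there is $\mathcal{T}$ with $\Phi(\mathcal{T}) = \mathcal{T}$. This contradicts (\ref{Liar}).
\end{proof}

Put $\LL^\omega = \LL_\omega := \LL_\mu$.

\begin{cor}
Let $1 \leq k \leq \omega$ and $1 \leq d \leq \omega$. If $\LL^k \cap \LL_d$ has the Beth property over $\KM$, then it is the alternation-free fragment $\LL_1$ or the whole of $\LL_\mu$.
\end{cor}

\begin{proof}
The sentences $S_n$ and $N_n$ belong to $\LL^1 \cap \LL_1$. So $k = \omega$ by Theorem \ref{NoBeth}.2. Then $d = 1$ or $d = \omega$ by Theorem \ref{Alt}.
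\end{proof}

Our counterexample for $\G$ uses twelve atomic games, and the one for $\LL^k$ uses $(k+1)(k+2)$. We have not determined how many are needed.

\begin{prob}
Does the Beth property fail for $\G$ and for $\LL^k$ when there is only one atomic game?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Arn99} A. Arnold. The $\mu$-calculus alternation-depth hierarchy is strict on binary trees. \textit{RAIRO Theoretical Informatics and Applications}, 33:329--339, 1999.

\bibitem{Ber03} D. Berwanger. Game logic is strong enough for parity games. \textit{Studia Logica}, 75:205--219, 2003.

\bibitem{BGL07} D. Berwanger, E. Gr\"adel and G. Lenzi. The variable hierarchy of the $\mu$-calculus is strict. \textit{Theory of Computing Systems}, 40:437--466, 2007.

\bibitem{BGH26} M. Borzechowski, M. Gattinger, H. H. Hansen, R. Ramanayake, V. Trucco Dalmas and Y. Venema. Propositional dynamic logic has Craig interpolation: a tableau-based proof. \textit{Logical Methods in Computer Science}, 2026.

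\bibitem{BW18} J. Bradfield and I. Walukiewicz. The mu-calculus and model checking. In \textit{Handbook of Model Checking}. Springer, 2018.

\bibitem{DH00} G. D'Agostino and M. Hollenberg. Logical questions concerning the $\mu$-calculus: interpolation, Lyndon and \L o\'s--Tarski. \textit{Journal of Symbolic Logic}, 65:310--332, 2000.

\bibitem{DL06} G. D'Agostino and G. Lenzi. On modal $\mu$-calculus with explicit interpolants. \textit{Journal of Applied Logic}, 4:256--278, 2006.

\bibitem{EJ91} E. A. Emerson and C. S. Jutla. Tree automata, mu-calculus and determinacy. In \textit{Proceedings of FOCS}, pages 368--377, 1991.

\bibitem{FLV10} G. Fontaine, R. Leal and Y. Venema. Automata for coalgebras: an approach using predicate liftings. In \textit{Proceedings of ICALP}, 2010.

\bibitem{Gat26} M. Gattinger. Propositional dynamic logic without tests does not have Craig interpolation. arXiv:2611.16759, 2026.

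\bibitem{IK19} S. Iwata and T. Kurahashi. Fixed-point properties for predicate modal logics. arXiv:1907.00306, 2019.

\bibitem{KW90} M. Karchmer and A. Wigderson. Monotone circuits for connectivity require super-logarithmic depth. \textit{SIAM Journal on Discrete Mathematics}, 3:255--265, 1990.

\bibitem{Mak91} L. Maksimova. Temporal logics of ``the next'' do not have the Beth property. \textit{Journal of Applied Non-Classical Logics}, 1:73--76, 1991.

\bibitem{MV21} J. Marti and Y. Venema. Focus-style proof systems and interpolation for the alternation-free $\mu$-calculus. arXiv:2103.01671, 2021.

\bibitem{Par85} R. Parikh. The logic of games and its applications. \textit{Annals of Discrete Mathematics}, 24:111--139, 1985.

\bibitem{SA05} L. Santocanale and A. Arnold. Ambiguous classes in $\mu$-calculi hierarchies. \textit{Theoretical Computer Science}, 333:265--296, 2005.

\bibitem{Smo78} C. \Smor. Beth's theorem and self-referential sentences. In \textit{Logic Colloquium '77}, pages 253--261. North-Holland, 1978.

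\bibitem{Smo87} C. \Smor. Quantified modal logic and self-reference. \textit{Notre Dame Journal of Formal Logic}, 28:356--370, 1987.

\bibitem{Stu09} T. Studer. Common knowledge does not have the Beth property. \textit{Information Processing Letters}, 109:611--614, 2009.

\bibitem{Tho97} W. Thomas. Languages, automata, and logic. In \textit{Handbook of Formal Languages}, volume 3, pages 389--455. Springer, 1997.

\end{thebibliography}

\end{document}
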